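\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\Lmb}{\Lambda}
\newcommand{\lmb}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\calX}{\mathcal X}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Sharp well-posedness and ill-posedness\\ for the fractional porous medium flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\rd_t\rho=\nb\cdot(\rho\nb\Lmb^{2a-2}\rho)$ for non-negative data in $H^s(\R^d)$, with vacuum allowed. For $a>0$ and $s>2a$, it is locally well-posed if $a\le1$ and $s>\frac d2+2a$. In every other case a generic datum has no solution of the same regularity. This lowers the threshold $\frac d2+3$ of Choi and Jeong to the optimal one, and proves the ill-posedness that they predicted for more singular kernels.
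\end{abstract}

\section{Introduction}

\subsection{Main results}

Let $\Omega$ be $\R^d$ or $\T^d$, let $\Lmb=(-\Delta)^{1/2}$, and let $a\ge0$. This paper is about the initial value problem for
\begin{equation}\label{eq:main}
\rd_t\rho+\nb\cdot(\rho u)=0,\qquad u=U\rho:=-\nb\Lmb^{2a-2}\rho,\qquad \rho\ge0 .
\end{equation}
On $\T^d$ the operator $U$ annihilates constants, and for $\Omega=\R$, $a=0$ it is convolution with $\frac12\operatorname{sgn}$. In the notation of Choi and Jeong \cite{CJ}, this is the repulsive and inviscid case, with $\alpha-d=2a-2$. On $\R^d$ the equation is invariant under $\rho\mapsto\mu\rho(\mu\lmb^{2a}t,\lmb x)$, and the rescaling that fixes time preserves the $\dot H^{s_c}$ norm, where
\[
s_c:=\frac d2+2a .
\]
Set $X^s=L^1\cap L^\infty\cap H^s(\Omega)$, and let $X^s_+$ be its cone of non-negative functions. For $s\ge2a$, an \emph{$X^s$ solution} on $[0,T]$ is a non-negative $\rho\in L^\infty(0,T;X^s)$ which satisfies \eqref{eq:main} and the initial condition in the sense of distributions. Its velocity is bounded in $L^\infty+H^1$, so $\rho u$ is bounded in $L^1\cap L^2$. In particular, $\rho$ is weakly continuous in time and conserves mass.

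\begin{theorem}\label{thm:wp}
Let $\Omega=\R^d$ or $\T^d$, $0\le a\le1$ and $s>s_c$.
\begin{enumerate}
\item Each $\rho_0\in X^s_+$ has a solution $\rho\in C([0,T];X^s_+)$ with $T\ge c/\nrm{\rho_0}_{X^s}$. It is unique among $X^{2a}$ solutions. It depends continuously on $\rho_0$, on every compact subinterval of its lifespan. The same is true with the critical space $L^1\cap B^{s_c}_{2,1}$ in place of $X^s$.
\item The maximal existence time $T^*$ in $X^s$ does not depend on $s>s_c$. If $T^*<\infty$, then
\[
\int_0^{T^*}\nrm{\nb\cdot u(t)}_{B^0_{\infty,\infty}}\,dt=\infty,\qquad\text{and hence}\qquad \int_0^{T^*}\nrm{\nb\cdot u(t)}_{L^\infty}\,dt=\infty .
\]
\end{enumerate}
\end{theorem}

Neither $a\le1$ nor $s>s_c$ can be relaxed.

\begin{theorem}\label{thm:ip}
Let $\Omega=\R^d$, $a>0$ and $s>2a$. Assume that $a>1$ or $s\le s_c$. Then the data which have an $X^s$ solution on some interval $[0,T]$, $T>0$, form a meagre subset of the complete metric space $X^s_+$.
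\end{theorem}

Thus, for $a>0$ and $s>2a$, \emph{every datum in $X^s_+(\R^d)$ has a local $X^s$ solution if and only if $a\le1$ and $s>\frac d2+2a$}. On the torus there is an explicit analytic counterexample for all $a>1$.

\begin{theorem}\label{thm:torus}
Let $\Omega=\T^d=(\R/2\pi\mathbb Z)^d$, $a>1$ and $s>s_c$. The datum $\rho_0=1-\cos x_1$ has no $X^s$ solution on any interval $[0,T]$ with $T>0$.
\end{theorem}

\subsection{Previous works}

For $0<a<1$, Caffarelli and V\'azquez \cite{CV} introduced \eqref{eq:main} and constructed global weak solutions; their regularity was studied in \cite{CSV}. The endpoint $a=0$ is the Coulomb flow, which has a global theory \cite{SeV}, and $a=1$ is the quadratic porous medium equation \cite{V}. For $a=2$ one obtains a thin film equation, and the fractional thin film equations with $1<a<2$ are treated in \cite{SV}.

The two results closest to Theorem \ref{thm:wp} are those of Zhou and Xiao \cite{ZX} and of Choi and Jeong \cite{CJ}. The first gives existence and uniqueness in $H^s(\R^d)$ for $d\ge2$, $0<a\le\frac12$ and $s>\frac d2+1$. The second covers all $0\le a\le1$ for $s>\frac d2+3$, with a continuation criterion in terms of $\nrm{|\xi|^2(1+|\xi|)\widehat\rho}_{L^1}$. Of these thresholds, only that of \cite{ZX} at $a=\frac12$ reaches $s_c$. Choi and Jeong also suggested, on the basis of a formal energy estimate, that for $a>1$ some data in $H^s$ with $s$ large have no solution in $L^\infty_tH^s$. Theorems \ref{thm:ip} and \ref{thm:torus} confirm this. Finite time blow-up of smooth solutions in one dimension, for $0<a<1$, is due to Arnaiz and Castro \cite{AC}.

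Regular solutions of \eqref{eq:main} are the reference states in the mean-field limits of \cite{D,S}. Recent works carry out the comparison at scaling-critical regularity, for a reference solution that is assumed to have it when $0<a<1$; see \cite{HRS} for Sobolev spaces and \cite{JQWZ} for Besov spaces and uniqueness. Our theorems show that such solutions exist for all non-negative data in $L^1\cap B^{s_c}_{2,1}$, but not for all data in $X^{s_c}_+(\R^d)$.

\subsection{Remarks}

\noindent\textit{The restriction $s>2a$.} The exponent $2a$ is the one at which $\nb u$ becomes a square integrable function. Some lower bound on $s$ is needed in Theorem \ref{thm:ip}, since bounded weak solutions exist globally for $0<a\le1$. We do not determine what happens for $s\le2a$. The $L^\infty$ bound in the definition of $X^s$ is automatic when $s>\frac d2$.

\medskip
\noindent\textit{The domain and the viscosity.} Theorem \ref{thm:ip} is proved only on $\R^d$. On $\T^d$ with $s>\frac d2$, the strictly positive data form an open set on which the equation is not degenerate, so a generic statement is not to be expected. We do not discuss the viscous equation of \cite{CJ}.

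\section{Ideas and Proofs}

\subsection{Formal discussion}

At frequency $\xi$, the linearization of \eqref{eq:main} contains the dissipation $\rho(x)|\xi|^{2a}$. This operator is positive up to an error involving two derivatives of the coefficient, as in the Fefferman--Phong inequality \cite{FP}. The gain of the second derivative comes from symmetry, as it does in \cite{CJ}. We use it on one dyadic block at a time, where only frequencies of $\rho$ below $|\xi|$ matter. The error $|\xi|^{2a-2}\nb^2\rho_{\le|\xi|}$ is then controlled by $2a$ derivatives of $\rho$, provided that $a\le1$. This leads to Theorem \ref{thm:wp}.

When $0<a<1$, mass compresses the vacuum around it. A family of $n$ concentric shells at separated scales, each of strength $B/n$, has critical norm $O(B/\sqrt n)$ and compresses the centre at rate at least $cB$. A small oscillatory density placed there is amplified. Combining large deformation with an oscillatory perturbation is the strategy of Bourgain and Li \cite{BL} for the Euler equations; see also \cite{EJ}.

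When $a>1$, the linearization near a quadratic zero is $\rd_tf=\rd_y(y^2\rd_y\Lmb^{2a-2}f)$. In Fourier variables this is a diffusion that reaches $|\xi|=\infty$ immediately. We detect this by testing against a singular eigenfunction of the adjoint, in the spirit of the duality method of Jeong and Oh \cite{JO}. On the torus, the Fourier coefficients solve a coagulation equation, and Theorem \ref{thm:torus} is an analogue of instantaneous gelation \cite{CdC}.

\subsection{Proof of well-posedness}

We write $\nrm{\cdot}_p$ for the $L^p$ norm. Let $1=\sum_{j\ge0}P_j$ be a radial Littlewood--Paley decomposition. The symbol of $P_0$ is supported in $|\xi|\le2$, and that of $P_j$ in $2^{j-1}\le|\xi|\le2^{j+1}$. Put
\[
A(\rho)=\nrm{\rho}_1+\sum_{j\ge0}2^{2aj}\nrm{P_j\rho}_\infty .
\]
The kernel of $UP_0$ is bounded together with its derivatives, so $\nrm{U\rho}_{W^{1,\infty}}\le CA(\rho)$. We need a second order commutator estimate, whose proof is at the end of this subsection.

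\begin{lemma}\label{lem:comm}
Let $m_1,m_2,m_3$ be real odd functions in a fixed bounded subset of $C_c^\infty(\R^d)$, with $m_1m_2=m_3^2$. Let $Q_\ell$ have symbol $im_\ell(2^{-j}\xi)$. Then, for real $h$ and $g$,
\[
\Big|\int h\,\big(Q_1g\,Q_2g-(Q_3g)^2\big)\,dx\Big|\le C4^{-j}\nrm{\nb^2h}_\infty\nrm{g}_2^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:dyadic}
Let $0\le a\le1$, $\eps\ge0$, and $0\le\rho\in L^2$ with $A=A(\rho)<\infty$. Set $u=Ue^{\eps\Delta}\rho$. Then
\[
\int\rho u\cdot\nb P_j^2\rho\,dx\le CA\sum_{k\ge j-6}\nrm{P_k\rho}_2^2,
\]
with $C$ independent of $j$ and $\eps$.
\end{lemma}

\begin{proof}
For $j\le6$ use $\nrm{u}_\infty\le CA$. For $j>6$ write $\rho=h+g$ and $u=w+u^\sharp$, where $h$ and $w$ are the sums of the blocks with $k\le j-5$. Then
\begin{equation}\label{eq:hl}
\nrm{u^\sharp}_\infty\le C2^{-j}A,\qquad \nrm{\nb w}_\infty\le CA,\qquad \nrm{\nb^2h}_\infty\le C2^{(2-2a)j}A,\qquad h\ge-\nrm{g}_\infty\ge-C2^{-2aj}A .
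\end{equation}
The third bound uses $a\le1$, and the fourth uses $\rho\ge0$. It is enough to bound the integral by $CA\nrm{g}_2^2$. We have $P_j\rho=P_jg$ and $\rho u=hw+gu^\sharp+gw+hu^\sharp$. The term $hw$ is annihilated by $P_j$, and $gu^\sharp$ is controlled by \eqref{eq:hl}. The term $gw$ contributes
\[
-\frac12\int(\nb\cdot w)(P_jg)^2\,dx+\int\nb P_jg\cdot[P_j,w]g\,dx\le C\nrm{\nb w}_\infty\nrm{g}_2^2 .
\]
In the last term we may replace $u^\sharp$ by $\tilde P_ju^\sharp$, where $\tilde P_j$ is a smooth radial cutoff to $2^{j-3}\le|\xi|\le2^{j+3}$ that equals one on $2^{j-2}\le|\xi|\le2^{j+2}$. Its contribution is then $-2^{2aj}\sum_{i=1}^d\int h\,Q_1g\,Q_2g$, where for each $i$
\[
Q_1=2^{-j}\rd_iP_j^2,\qquad Q_2=2^{(1-2a)j}\rd_i\Lmb^{2a-2}e^{\eps\Delta}\tilde P_j,\qquad Q_3=2^{-aj}\rd_i\Lmb^{a-1}e^{\eps\Delta/2}P_j .
\]
Lemma \ref{lem:comm} applies uniformly in $j$ and $\eps$. Together with \eqref{eq:hl}, it gives
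\[
-2^{2aj}\int h\,Q_1g\,Q_2g\le-2^{2aj}\int h(Q_3g)^2+C2^{(2a-2)j}\nrm{\nb^2h}_\infty\nrm{g}_2^2\le CA\nrm{g}_2^2 .\qedhere
\]
\end{proof}

The next lemma is a version of the modulated energy estimate of \cite{D,S}. The comparison function need not be non-negative.

\begin{lemma}\label{lem:stab}
Let $\rho$ be an $X^{2a}$ solution on $[0,T]$. Let $\br\in L^\infty(0,T;X^{2a})$ satisfy $\rd_t\br+\nb\cdot(\br\bu)=r$, where $\bu=U\br$, and put $f=\rho-\br$.
\begin{enumerate}
\item[(i)] If $0\le a\le1$, $\bu\in L^\infty_tW^{1,\infty}$, $r=\nb\cdot R$ with $R\in L^\infty_tH^1$, and $f(0)=0$, then
\[
\nrm{f(t)}_{\dot H^{a-1}}\le\exp\Big(C\int_0^t\nrm{\nb\bu}_\infty\Big)\int_0^t\nrm{R}_{\dot H^a}.
\]
\item[(ii)] If $a>1$ and $\br\in C_c^\infty([0,T]\times\R^d)$, then
\[
\nrm{f(t)}_{H^{a-1}}\le C\Big(\nrm{f(0)}_{H^{a-1}}+\int_0^t\nrm{r}_{H^{a-1}}\Big),
\]
where $C$ depends on $T$, $\br$ and $\sup_t\nrm{\rho}_\infty$.
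\end{enumerate}
\end{lemma}

\begin{proof}
With $v=Uf$ we have $\rd_tf+\nb\cdot(\rho v+f\bu)=-r$, and the flux is bounded in $L^2$. In case (i), integration in time shows that $f$ is bounded in $\dot H^{-1}$. Thus in both cases $v$ is bounded in $L^2$ and $f$ in $\dot H^{a-1}$. Testing with frequency truncations of $\Lmb^{2a-2}f$ and passing to the limit, we get
\begin{equation}\label{eq:mod}
\frac12\frac d{dt}\nrm{f}_{\dot H^{a-1}}^2+\int\rho|v|^2=-\int f\bu\cdot v-\langle r,f\rangle_{\dot H^{a-1}} .
\end{equation}

(i) Let $b=1-a$ and $\phi=\Lmb^{-2b}f$. It suffices to show that
\[
\Big|\int\Lmb^{2b}\phi\;\bu\cdot\nb\phi\Big|\le C\nrm{\nb\bu}_\infty\nrm{\phi}_{\dot H^b}^2,
\]
and by density we may take $\phi$ smooth and rapidly decaying. For $b=0,1$ this is an integration by parts. For $0<b<1$, the integral is a constant multiple of
\[
\int_\Omega\int_{\R^d}\frac{(\bu(x)\cdot\nb_x+\bu(y)\cdot\nb_y)(\phi(x)-\phi(y))^2}{|x-y|^{d+2b}}\,dy\,dx .
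\]
Integrate by parts. The boundary terms on $|x-y|=\eps$ are $O(\eps^{2-2b})$, and the new kernel multiplying $(\phi(x)-\phi(y))^2$ is at most $C\nrm{\nb\bu}_\infty|x-y|^{-d-2b}$. This proves the claim.

(ii) Here $\bu\in H^\infty$. The inequality $\big||\xi|^{a-1}-|\eta|^{a-1}\big|\,|\eta|\le C\langle\xi-\eta\rangle^a\langle\eta\rangle^{a-1}$ shows that $[\Lmb^{a-1},\bu\cdot\nb]$ maps $H^{a-1}$ to $L^2$. Hence $|\int f\bu\cdot v|\le C\nrm{f}_{H^{a-1}}^2$. Moreover
\[
\frac d{dt}\nrm{P_0f}_2^2\le C\nrm{P_0f}_2\big(\nrm{\rho v}_2+\nrm{f}_2+\nrm{r}_2\big),\qquad \nrm{\rho v}_2^2\le\nrm{\rho}_\infty\int\rho|v|^2 .
\]
Add this to \eqref{eq:mod}, absorb the term $\nrm{\rho v}_2$, and apply Gr\"onwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Let $\calX=L^1\cap B^s_{2,p}$, where either $s>s_c$ and $p=2$, or $s=s_c$ and $p=1$. By Bernstein's inequality, $A(\rho)\le C\nrm{\rho}_\calX$.

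\medskip\noindent\textit{A priori estimate.} We use the frequency envelope (cf.\ \cite{T})
\[
e_l(\rho)^2=\sum_{j\ge0}2^{2sj-s|j-l|}\nrm{P_j\rho}_2^2,\qquad l\ge0 .
\]
Each $e_l$ is finite on $H^{s/2}$, and $\nrm{(e_l)}_{\ell^p}\simeq\nrm{\rho}_{B^s_{2,p}}$. The ratio of consecutive weights lies in $[2^s,2^{3s}]$, so Lemma \ref{lem:dyadic} gives
\begin{equation}\label{eq:env}
e_l(\rho(t))\le e_l(\rho_0)\exp\Big(C\int_0^tA(\rho)\Big)\qquad\text{for all }l .
\end{equation}
This holds for every non-negative solution in $L^\infty_tH^{s/2}$ with $A(\rho)$ bounded. It also holds, uniformly in $\eps$, if $U$ is replaced by $Ue^{\eps\Delta}$.

\medskip\noindent\textit{Existence, uniqueness and continuity.} For $\eps>0$ the kernel of $Ue^{\eps\Delta}$ is bounded with all its derivatives. The usual fixed point argument for characteristics gives a global solution $\rho^\eps$ of the regularized equation. It is the push-forward of $\rho_0$ by a smooth flow, so it is non-negative and locally bounded in $\calX$. By \eqref{eq:env} and conservation of mass, $\nrm{\rho^\eps(t)}_\calX\le C\nrm{\rho_0}_\calX$ for $t\le T=c/\nrm{\rho_0}_\calX$.

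By \eqref{eq:env}, the high frequency tails of $\rho^\eps(t)$ are uniformly small in $B^s_{2,p}$. Since the velocity is bounded, the spatial tails are uniformly small in $L^1$. So the functions $\rho^\eps(t)$ lie in a compact subset of $\calX$. As $\rd_t\rho^\eps$ is bounded in $H^{-1}$, the family is precompact in $C([0,T];\calX)$, and any limit as $\eps\to0$ solves \eqref{eq:main}. Uniqueness is Lemma \ref{lem:stab}(i) with $R=0$.

For a convergent sequence of data, the same tail bounds hold uniformly. The solutions are therefore precompact, and they converge by uniqueness. Iteration extends this to compact subintervals of the lifespan.

\medskip\noindent\textit{Continuation.} Repeated use of \eqref{eq:env} shows that any higher Sobolev regularity of $\rho_0$ persists as long as $\rho$ is bounded in $\calX$. Thus $T^*$ is independent of $s$. For $j\ge1$, the quantity $2^{2aj}\nrm{P_j\rho}_\infty$ is bounded both by $C\nrm{P_j\nb\cdot u}_\infty$ and by $C2^{-(s-s_c)j}\nrm{\rho}_{H^s}$. Therefore
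\[
A(\rho)\le C\big(1+\nrm{\rho_0}_1+\nrm{\nb\cdot u}_{B^0_{\infty,\infty}}\big)\log\big(e+\nrm{\rho}_{H^s}\big).
\]
With \eqref{eq:env}, this is a linear Gr\"onwall inequality for $\int_0^tA(\rho)$, and the criterion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comm}]
The integral is a constant multiple of
\[
\iint\widehat h(\xi-\eta)\,n(2^{-j}\xi,2^{-j}\eta)\,\overline{\widehat g(\xi)}\,\widehat g(\eta)\,d\xi\,d\eta,
\]
with sums in place of integrals on $\T^d$, where
\[
n(\xi,\eta)=\tfrac12\big(m_1(\xi)m_2(\eta)+m_2(\xi)m_1(\eta)\big)-m_3(\xi)m_3(\eta).
\]
For fixed $\xi+\eta$, the function $n$ is even in $\xi-\eta$ and vanishes when $\xi=\eta$. By Taylor's formula and a cutoff, $n=\sum_{k,l}(\xi-\eta)_k(\xi-\eta)_l\,n_{kl}$, with $n_{kl}$ in a bounded subset of $C_c^\infty(\R^{2d})$. By Fourier inversion of $n_{kl}$, the integral is a superposition, with integrable weights, of the quantities
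\[
4^{-j}\int\rd_k\rd_lh(x)\,g(x+y)\,g(x+z)\,dx .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Proof of ill-posedness in the whole space}

In this subsection $\Omega=\R^d$, $a>0$ and $s>2a$. Fix a smooth radially non-increasing cutoff $\zeta$, equal to one on $|x|\le1$ and to zero on $|x|\ge2$. We first reduce Theorem \ref{thm:ip} to a statement about smooth data.

\begin{lemma}\label{lem:baire}
If the set in Theorem \ref{thm:ip} is not meagre, then there are $\delta,T,M>0$ with the following property.
\begin{itemize}
\item[\rm(H)] Every $\rho_0\in X^s_+$ with $\nrm{\rho_0}_{X^s}\le\delta$ has a solution on $[0,T]$ with $\sup_t\nrm{\rho(t)}_{X^s}\le M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E_n$ be the set of data having a solution on $[0,1/n]$ bounded by $n$ in $X^s$. We claim that $E_n$ is closed under limits in the sense of distributions. Indeed, a sequence $\rho_k$ of such solutions has $\rd_t\rho_k$ bounded in $H^{-1}$. A subsequence therefore converges in $C_tL^2_{\rm loc}$ to some $\rho$ with the same bound. For $\psi\in C_c^\infty$, the function $U\psi$ has integrable Fourier transform, so it tends to zero at infinity. Since the masses are bounded, $U\rho_k\rightharpoonup U\rho$ in $L^2_{\rm loc}$, and $\rho$ is a solution.

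If $\bigcup E_n$ is not meagre, some $E_n$ contains a closed ball of $X^s_+$, with centre $\rho_*$ and radius $\delta$. If $\rho_0\ge0$ and $\nrm{\rho_0}_{X^s}\le\delta$, translation invariance gives $\rho_0+\rho_*(\cdot+y)\in E_n$ for all $y$. Now let $|y|\to\infty$.
\end{proof}

We will use the following bound. If $\phi\in C_c^\infty$, $r_1\le1$ and $r_{j+1}\le r_j/2$, then for any choice of signs
\begin{equation}\label{eq:orth}
\Big\Vert\sum_{j=1}^n\pm r_j^{2a}\phi(\cdot/r_j)\Big\Vert_{X^{s_c}}\le C_\phi\sqrt n .
\end{equation}
Indeed, the $j$th term has $\dot H^{s_c\pm1/2}$ norm $Cr_j^{\mp1/2}$. So the $\dot H^{s_c}$ inner product of the $i$th and $j$th terms is $O(2^{-|i-j|/2})$, while the $L^1\cap L^\infty$ norms are summable.

The next two lemmas describe the vacuum for $a<1$ and for $1\le a<2$.

\begin{lemma}\label{lem:compress}
Let $0<a<1$ and $\delta,T,\Theta>0$. There is a non-negative $\br_0\in C_c^\infty(\R^d\setminus\{0\})$ with $\nrm{\br_0}_{X^{s_c}}\le\delta$ and the following property. Its smooth solution exists up to a time $t_*\le T$, and the flow $\Phi$ of $U\br$ satisfies $\Phi(t_*,0)=0$ and $\nb\Phi(t_*,0)=e^{-\Theta}I$.
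\end{lemma}

\begin{proof}
For $x\notin\supp\rho$ we have, with $c>0$,
\begin{equation}\label{eq:kernel}
U\rho(x)=c\int\frac{x-y}{|x-y|^{d+2a}}\rho(y)\,dy,\qquad \nb\cdot U\rho(x)=-2ac\int\frac{\rho(y)}{|x-y|^{d+2a}}\,dy .
\end{equation}
Fix a nonzero radial $0\le\phi\in C_c^\infty(\{1<|x|<2\})$ and an integer $m>s_c$. Set
\[
\br_0=\frac Bn\sum_{j=1}^nr_j^{2a}\phi(\cdot/r_j),\qquad r_j=\lmb^{-j}.
\]
We will decrease $T\le1$ and then choose $L,B,n,\lmb$, in this order. Constants $C,C_1,c_1$ do not depend on these parameters. By \eqref{eq:orth}, $\nrm{\br_0}_{X^{s_c}}\le\delta$ for large $n$.

The solution $\br$ is radial by uniqueness. Let $\rho_j$ be the push-forward of the $j$th summand by $\Phi$, and put $\sigma_j(t,x)=r_j^{-2a}\rho_j(t,r_jx)$. By symmetry and \eqref{eq:kernel}, $U\br(t,0)=0$ and $\nb U\br(t,0)=-\beta(t)I$, where
\begin{equation}\label{eq:beta}
\beta=\frac{2ac}d\sum_{j=1}^n\int\frac{\sigma_j(t,y)}{|y|^{d+2a}}\,dy .
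\end{equation}
Let $t_*$ be the supremum of the times $t\le T$ up to which the solution exists and satisfies, for all $j$,
\begin{equation}\label{eq:boot}
\int_0^t\beta\le\Theta,\qquad \supp\sigma_j\subset\{1/L\le|x|\le4\},\qquad \nrm{\sigma_j}_{X^m}\le1 .
\end{equation}
The last bound implies that the solution extends beyond $t_*$. We have
\[
\rd_t\sigma_j+\nb\cdot\big(\sigma_j(U\sigma_j+w^{\rm out}+w^{\rm in})\big)=0,
\]
where $w^{\rm out}$ and $w^{\rm in}$ are the sums of $r_j^{-1}(U\rho_i)(r_jx)$ over $i<j$ and $i>j$, respectively. Take $\lmb\ge16L$, and let $k$ be a large integer depending on $m$ and $d$.

The sources of $w^{\rm out}$ lie in $|y|\ge16$. By \eqref{eq:kernel}, \eqref{eq:beta} and $w^{\rm out}(0)=0$, we get $\nrm{\zeta(\cdot/4)w^{\rm out}}_{C^k}\le C\beta$. The field $w^{\rm out}$ is radial with non-positive divergence on $|x|\le8$, so $-C\beta|x|^2\le x\cdot w^{\rm out}\le0$ on $|x|\le4$.

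The sources of $w^{\rm in}$ lie in $|y|\le1/(4L)$ and have total mass at most $CB\lmb^{-d}$. For large $\lmb$ this gives $\nrm{(1-\zeta(2L\,\cdot))w^{\rm in}}_{C^k}\le1/L$.

Both cutoffs equal one on $\supp\sigma_j$. Apply Lemma \ref{lem:dyadic}, summed with weights $4^{ml}$ over the blocks $P_l$, to the term $U\sigma_j$. Apply the standard $H^m$ estimate for linear continuity equations to the other two terms. On $[0,t_*]$ we obtain
\[
\nrm{\sigma_j(t)}_{X^m}\le C\frac Bn\exp\Big(C\int_0^t(1+\beta)\Big)\le C\frac Bne^{C(1+\Theta)}\le\frac12
\]
if $n$ is large. Since $|U\sigma_j(x)|\le C|x|$, every characteristic in $\supp\sigma_j$ satisfies
\[
-C_1(1+\beta)\le\frac d{dt}\log|x|\le C_1 .
\]
Choose $T$ with $e^{C_1T}<2$, and $L=2e^{C_1(1+\Theta)}$. Then the last two conditions in \eqref{eq:boot} hold strictly on $[0,t_*]$. So either $t_*=T$ or $\int_0^{t_*}\beta=\Theta$. Finally, \eqref{eq:beta}, \eqref{eq:boot} and conservation of mass give $\beta\ge c_1B$. Taking $B>\Theta/(c_1T)$ excludes $t_*=T$.
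\end{proof}

\begin{lemma}\label{lem:support}
Let $1\le a<2$. Let $\rho$ be an $X^{2a}$ solution on $[0,T]$ with nonzero datum $\rho_0\in C_c^\infty$, and put $S(t)=\{\rho(t)>0\}$. Then $|S(t)|\le|S(0)|$. Moreover, $T$ is bounded by a constant depending only on $\rho_0$.
\end{lemma}

\begin{proof}
Here $u\in L^\infty_tH^1$ and $\rd_t\rho=-u\cdot\nb\rho-\rho\Lmb^{2a}\rho\in L^\infty_tL^1$. So for $G\in C^1$ with $G(0)=0$,
\begin{equation}\label{eq:renorm}
\frac d{dt}\int G(\rho)=\int\big(G(\rho)-\rho G'(\rho)\big)\Lmb^{2a}\rho .
\end{equation}
For $G(r)=r/(r+\eps)$ we have $G-rG'=G^2$, so the right side is at most $(\int G(\rho))^{1/2}\nrm{\Lmb^{2a}\rho}_2$. Hence $|S(t)|$ is bounded, and letting $\eps\to0$ gives
\[
|S(t)|-|S(0)|=\int_0^t\int_{S(\tau)}\Lmb^{2a}\rho\,dx\,d\tau .
\]

We claim that $\Lmb^{2a}\rho\ge0$ a.e.\ on $\{\rho=0\}$. Since $\rho\in H^2$, we have $\Delta\rho=0$ a.e.\ on this set, which settles $a=1$. For $1<a<2$, we have $\Gamma(-a)>0$ and
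\[
\Lmb^{2a}\rho=\frac1{\Gamma(-a)}\lim_{\eps\to0}\int_\eps^\infty\big(e^{\tau\Delta}\rho-\rho-\tau\Delta\rho\big)\frac{d\tau}{\tau^{1+a}}\qquad\text{in }L^2 .
\]
The claim follows because $e^{\tau\Delta}\rho\ge0$. Consequently
\[
\int_S\zeta(x/R)\Lmb^{2a}\rho\le\int\rho\,\Lmb^{2a}[\zeta(\cdot/R)]=O(R^{-2a}).
\]
Letting $R\to\infty$ proves $|S(t)|\le|S(0)|$.

Next take $G(r)=r\log(r+\eps)$ in \eqref{eq:renorm} and let $\eps\to0$. This gives
\[
\int_0^T\nrm{\rho}_{\dot H^a}^2\,dt=\int\rho_0\log\rho_0-\int\rho(T)\log\rho(T)\le\int\rho_0\log\rho_0+|S(0)| .
\]
On the other hand $\nrm{\rho}_2\ge\nrm{\rho_0}_1|S(0)|^{-1/2}$. Nash's inequality $\nrm{\rho}_2^{1+2a/d}\le C\nrm{\rho}_1^{2a/d}\nrm{\rho}_{\dot H^a}$ then bounds the integrand on the left from below by a positive constant depending only on $\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ip}]
We assume (H) and reach a contradiction in four cases. They are exhaustive: if $a>1$ and $2a<s\le a+\frac32$, then $a<\frac32$ and $s<s_c$.

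\medskip\noindent\textit{Case 1. $0<a<1$ and $2a<s\le s_c$.}

\medskip\noindent
Let $\Theta\ge2$, and take $\br,\Phi,t_*$ from Lemma \ref{lem:compress}, with $\delta/2$ in place of $\delta$. Choose $0\le\chi\in C_c^\infty$ with $\nrm{\chi}_2=\delta/2$, supported in a small ball around the origin which is disjoint from $\supp\br_0$. If the ball is small enough, the push-forward $\chi_*$ of $\chi$ by $\Phi(t_*)$ satisfies
\begin{equation}\label{eq:chi}
\nrm{\chi_*}_2^2\ge\tfrac12e^{d\Theta}\nrm{\chi}_2^2,\qquad |\nb(\Phi(t_*)^{-1})_1|\ge3\quad\text{on }\supp\chi_* .
\end{equation}
For large $N$, (H) gives a solution $\rho$ with datum $\br_0+N^{-s}\chi(1+\cos Nx_1)$. Until the end of this case, constants may depend on everything except $N$.

Let $\tilde\rho$ be the smooth solution with datum $\br_0+N^{-s}\chi$. By Theorem \ref{thm:wp}, for large $N$ it exists on $[0,t_*]$ and tends to $\br$ in every $X^k$. Let $\Phi_N$ be its flow and $\theta_N=(\Phi_N^{-1})_1$. Write $\tilde\rho=\rho^\flat+N^{-s}\chi_N$, where $\rho^\flat$ and $\chi_N$ are the push-forwards of $\br_0$ and $\chi$. Their supports stay a fixed distance apart. The function $g=N^{-s}\chi_N\cos N\theta_N$ solves $\rd_tg+\nb\cdot(gU\tilde\rho)=0$. Hence $\rho^{\rm app}=\tilde\rho+g$ has the same datum as $\rho$ and satisfies
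\[
\rd_t\rho^{\rm app}+\nb\cdot(\rho^{\rm app}U\rho^{\rm app})=\nb\cdot R,\qquad R=\rho^\flat Ug+(N^{-s}\chi_N+g)Ug .
\]
Since $|\nb\theta_N|$ is bounded below, repeated integration by parts gives $\widehat g=O(N^{-\infty})$ on $|\xi|\le2$, and
\[
\nrm{P_jg}_\infty\le C_kN^{-s}\min(2^j/N,N/2^j)^k\qquad\text{for every }k .
\]
Thus $\nrm{\nb^kUg}_\infty\le C_kN^{2a-1+k-s}$. In particular, $\nb U\rho^{\rm app}$ is bounded, because $s>2a$. By \eqref{eq:kernel} and non-stationary phase, $Ug=O(N^{-\infty})$ with all derivatives on $\supp\rho^\flat$. Interpolating between $L^2$ and $H^1$ gives $\nrm{R}_{\dot H^a}\le CN^{3a-1-2s}$. By Lemma \ref{lem:stab}(i), and again because $s>2a$,
\[
\nrm{(\rho-\rho^{\rm app})(t_*)}_{\dot H^{a-1}}\le CN^{3a-1-2s}=o(N^{a-1-s}).
\]

We test against $h=N^sg(t_*)$. It satisfies $\nrm{h}_2^2\to\frac12\nrm{\chi_*}_2^2$, $\nrm{h}_{\dot H^{1-a}}\le CN^{1-a}$ and $\int\tilde\rho(t_*)h=O(N^{-\infty})$. Therefore
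\[
N^s\int\rho(t_*)h=\nrm{h}_2^2+o(1).
\]
By \eqref{eq:chi}, $\widehat h=O(N^{-\infty})$ uniformly on $|\xi|\le N$, so $N^s\nrm{h}_{H^{-s}}\le\nrm{h}_2+o(1)$. Letting $N\to\infty$, we find $M\ge2^{-1/2}\nrm{\chi_*}_2\ge\frac14\delta e^{d\Theta/2}$. This fails for large $\Theta$.

\medskip\noindent\textit{Case 2. $a=1$ and $2<s\le s_c$.}

\medskip\noindent
The equation is $\rd_t\rho=\frac12\Delta\rho^2$. Its non-negative distributional solutions in $L^\infty_t(L^1\cap L^\infty)$ are determined by their data \cite{BC}, and ordered data give ordered solutions \cite[Chapter 9]{V}. We compare with translates of the Barenblatt solutions, whose positivity sets are balls which increase to $\R^d$. Fix one such solution $W$, with $W(0)\le\frac18$ supported in $\frac12\le|x|\le1$. Fix $t_0$ such that $W(t_0)>0$ on $|x|\le1$. Let $B=t_0/T$ and
\[
\rho_0=\frac Bn|x|^2\sum_{j=1}^n\big(\zeta(2^jx)-\zeta(2^{n+j}x)\big)\ge0 .
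\]
By \eqref{eq:orth}, $\nrm{\rho_0}_{X^s}\le\delta$ for large $n$. With $r=2^{-n}$, we have $\rho_0\ge Br^2/8$ on $r/2\le|x|\le r$. The solution given by (H) therefore satisfies $\rho\ge Br^2W(Bt,x/r)$, and $S(T)$ contains the ball $|x|\le r$. Comparison with small Barenblatt solutions also gives $S(0)\subset S(T)$, up to a null set. Since $\rho_0$ vanishes near the origin, $|S(T)|>|S(0)|$. This contradicts Lemma \ref{lem:support}.

\medskip\noindent\textit{Case 3. $1<a<2$ and $2a<s<s_c$.}

\medskip\noindent
Fix a nonzero $0\le\phi\in C_c^\infty$, and let $\mu=c\min(1,\lmb^{d/2-s})$ with $\lmb\ge1$. For small $c$, (H) applies to $\mu\phi(\lmb x)$. Rescaling gives an $X^s$ solution with datum $\phi$ on $[0,\mu\lmb^{2a}T]$. Since $\mu\lmb^{2a}\to\infty$ as $\lmb\to\infty$, this contradicts Lemma \ref{lem:support}.

\medskip\noindent\textit{Case 4. $a>1$ and $s>\max(2a,a+\frac32)$.}

\medskip\noindent
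Let $\br_0=qx_1^2\zeta(x)$, with $q>0$ so small that $\nrm{\br_0}_{X^s}\le\delta/2$. Fix an integer $J$ with $J(2a-2)>s$, and define
\[
\br=\sum_{k=0}^Jt^k\br_k,\qquad (k+1)\br_{k+1}=-\sum_{i+j=k}\nb\cdot(\br_iU\br_j).
\]
By induction, each $\br_k$ belongs to $C_c^\infty$, is even in $x_1$, and vanishes on $\{x_1=0\}$. Write $x=(x_1,x')$ and $\bu=U\br$. Then $\br=x_1^2\gamma(t,x)$ with $\gamma$ smooth, and
\begin{equation}\label{eq:bg}
|\gamma-q|\le C(t+|x_1|)\quad\text{for }|x'|\le\tfrac12,\qquad |\bu_1|\le C|x_1| .
\end{equation}
The residual $r=\rd_t\br+\nb\cdot(\br\bu)$ is $O(t^J)$ in every $H^k$.

Fix $0\le\chi\in C_c^\infty(\{|x'|<\frac12\})$ with $\nrm{\chi}_2=1$; if $d=1$, take $\chi=1$. For a function $\psi(y)$ of one variable, put $\psi_\lmb(x)=\psi(\lmb x_1)\chi(x')$. Choose a small nonzero $F\in C_c^\infty(\R)$ with $F\ge0$ and $\widehat F\ge0$. Then (H) applies to $\br_0+\lmb^{1/2-s}F_\lmb$ for all $\lmb\ge1$. Let $\rho$ be the solution and $f=\rho-\br$.

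Fix $\tau_0>0$. We consider times $t=\lmb^{2-2a}\tau$ with $0\le\tau\le\tau_0$, and let $\lmb\to\infty$. By (H), $\nrm{f}_{H^s}\le C$. Lemma \ref{lem:stab}(ii) and the choice of $J$ give $\nrm{f}_{H^{a-1}}\le C\lmb^{a-1-s}$, and interpolation gives $\nrm{Uf}_2\le C\lmb^{2a-1-s}$. For a real Schwartz function $\psi$ with $\widehat\psi\in C_c^\infty(\R\setminus\{0\})$, define
\[
Y[\psi](\tau)=\lmb^{s+1/2}\int f(\lmb^{2-2a}\tau,x)\psi_\lmb(x)\,dx .
\]
Then, with $C_0$ independent of $\lmb$, $\tau_0$ and $\psi$,
\begin{equation}\label{eq:Y}
|Y[\psi]|\le C_0\nrm{\psi}_{\dot H^{-s}(\R)},\qquad Y[\psi](0)=\int F\psi\,dy .
\end{equation}

We claim that, for fixed $\psi$ and uniformly in $\tau\le\tau_0$,
\begin{equation}\label{eq:model}
\frac d{d\tau}Y[\psi]=qY[\mathcal L\psi]+o(1),\qquad \mathcal L\psi:=\Lmb_y^{2a-2}(y^2\psi')' .
\end{equation}
By the equation for $f$, the left side equals
\[
\lmb^{s+5/2-2a}\Big(\int(\br\,Uf+f\bu+fUf)\cdot\nb\psi_\lmb-\int r\psi_\lmb\Big).
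\]
The residual contributes $o(1)$, by the choice of $J$. By \eqref{eq:bg}, $\nrm{\bu\cdot\nb\psi_\lmb}_2\le C\lmb^{-1/2}$, so the term $f\bu$ contributes $O(\lmb^{1-a})$. The term $fUf$ contributes at most
\[
C\lmb^{s+5/2-2a}\cdot\lmb^{a-1-s}\cdot\lmb^{2a-1-s}\cdot\lmb=C\lmb^{a+3/2-s}=o(1).
\]
Again by \eqref{eq:bg},
\[
\br\nb\psi_\lmb=q\lmb^{-1}(y^2\psi')_\lmb\,e_1+o(\lmb^{-3/2})\qquad\text{in }L^2 .
\]
So the remaining term is $q\lmb^{s+5/2-2a}\int f\Lmb^{2a-2}\omega_\lmb+o(1)$, where $\omega=(y^2\psi')'$. The Fourier transform of $\omega_\lmb$ is supported where $|\xi_1|\simeq\lmb$. Dominated convergence then gives
\[
\Lmb^{2a-2}\omega_\lmb=\lmb^{2a-2}(\mathcal L\psi)_\lmb+o(\lmb^{a-3/2})\qquad\text{in }H^{1-a}.
\]
Together with the $H^{a-1}$ bound on $f$, this proves \eqref{eq:model}.

In Fourier variables, $\widehat{\mathcal L\psi}=|\xi|^{2a-2}(\xi^2\widehat\psi\,')'$. Let $\nu=1/(2a-2)$ and $G(z)=z^\nu K_\nu(z)$, where $K_\nu$ is the modified Bessel function. Then $G>0$ and $G''+\frac{1-2\nu}zG'=G$. Both $G$ and $zG'$ are bounded on $(0,\infty)$ and decay exponentially. It follows that $k(\xi)=G(|\xi|^{1-a})$ satisfies
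\[
|\xi|^{2a-2}(\xi^2k')'=(a-1)^2k ,
\]
and that $k$ and $\xi k'$ are bounded and vanish to infinite order at $\xi=0$. Take $\widehat{\psi^R}=(\zeta(\xi/R)-\zeta(R\xi))k$. Then $\nrm{\psi^R}_{\dot H^{-s}}$ is bounded uniformly in $R$, and
\[
\nrm{\mathcal L\psi^R-(a-1)^2\psi^R}_{\dot H^{-s}}\le CR^{2a-3/2-s}\to0 .
\]
Integrate \eqref{eq:model} for $\psi^R$ and use \eqref{eq:Y}. Let $\lmb\to\infty$ and then $R\to\infty$. We obtain
\[
e^{q(a-1)^2\tau_0}\int\widehat F\,k\,d\xi\le C,
\]
with $C$ independent of $\tau_0$. The integral is positive, so this fails for large $\tau_0$.
\end{proof}

\subsection{Proof of ill-posedness on the torus}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Suppose that $\rho=1+\sum_{k\ne0}c_ke^{ik\cdot x}$ is a solution on $[0,T]$. All indices below are nonzero. The coefficients satisfy
\[
\dot c_k=-|k|^{2a}c_k-\frac12\sum_{l+m=k}K(l,m)c_lc_m,\qquad K(l,m)=(l+m)\cdot\big(|l|^{2a-2}l+|m|^{2a-2}m\big).
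\]
The map $l\mapsto|l|^{2a-2}l$ is odd and monotone, so $K\ge0$. Also $K(l,-l)=0$ and
\begin{equation}\label{eq:K}
K(l,m)+K(l,-m)=2\big(|l|^{2a}+|m|^{2a}\big).
\end{equation}

\medskip\noindent\textit{Reduction to a coagulation equation.} The sequence $\mu_k=|c_k|$ is even, and for a.e.\ $t$
\begin{equation}\label{eq:coag}
\dot\mu_k\le-|k|^{2a}\mu_k+\frac12\sum_{l+m=k}K(l,m)\mu_l\mu_m .
\end{equation}
Put $Z=\sum\mu_k$ and $E=\sum|k|^{2a}\mu_k$. Since $s>s_c$, the sum $E$ is bounded, and this justifies the summations below. By \eqref{eq:K}, the right sides of \eqref{eq:coag} add up to $(Z-1)E$. As $Z(0)=1$, we get $Z\le1$. On the other hand $u$ is Lipschitz, so $\rho$ vanishes along the characteristic issued from the origin. This forces $Z\ge1$. Hence $Z\equiv1$, and \eqref{eq:coag} is an equality for every $k$ and a.e.\ $t$.

Let $z$ be the sum of $\mu_k$ over $k\notin\mathbb Ze_1$. If $l+m\notin\mathbb Ze_1$, then $l$ and $m$ are not both in $\mathbb Ze_1$. So \eqref{eq:K} and $Z=1$ give $\dot z\le Ez$. Thus $z=0$, and we may assume $d=1$.

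\medskip\noindent\textit{Instantaneous gelation.} Let $\phi$ be an odd function on $\mathbb Z$ of at most linear growth, and put $V=\sum_{l\ge1}\phi(l)\mu_l/l$. Using equality in \eqref{eq:coag}, and multiplying the loss term by $Z=1$, we find
\[
\dot V=\sum_{l,m\ge1}l^{2a-1}D(l,m)\mu_l\mu_m,\qquad D(l,m)=\phi(l+m)+\phi(l-m)-2\phi(l).
\]
If $\phi$ is convex on the non-negative integers, then $D\ge0$. This is immediate for $m\le l$, and for $m>l$ it follows from
\[
\phi(m+l)-\phi(m-l)\ge\phi(2l)\ge2\phi(l).
\]

Given $\kappa>0$, define $\phi$ by $\phi(1)=1$ and $D(l,1)=\kappa l^{-2a}\phi(l)$ for $l\ge1$. Then $\phi$ is convex on the non-negative integers. Its increments $d_l=\phi(l+1)-\phi(l)$ satisfy $\phi(l)\le l\,d_{l-1}$, and hence $d_l\le(1+\kappa l^{1-2a})d_{l-1}$. Therefore
\[
\frac{\phi(l)}l\le\Pi(\kappa):=\prod_{j\ge1}\big(1+\kappa j^{1-2a}\big).
\]
Because $a>1$, the product is finite and $\log\Pi(\kappa)=o(\kappa)$ as $\kappa\to\infty$. Keeping only the terms with $m=1$ gives $\dot V\ge\kappa\mu_1V$. Moreover $\mu_1\ge\frac12e^{-t}$, $V(0)=\frac12$ and $V\le\frac12\Pi(\kappa)$. Thus
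\[
\tfrac12\kappa\,(1-e^{-T})\le\log\Pi(\kappa),
\]
which is false for large $\kappa$.
\end{proof}

\end{document}
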